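\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\area}{area}

\title{Perturbed parabolas and a Poisson imitation of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Gravin, Petrov, Robins and Shiryaev: if the rational points of the plane with exact denominator $d$ are replaced by independent Poisson processes $M_d$ of the same densities, then almost surely some bounded, strictly convex curve $\gamma$ satisfies $|\gamma\cap M_q|\to\infty$ as $q$ runs through the prime powers. We obtain $\gamma$ by adding small piecewise quadratic bumps to a parabola. One orthogonality relation replaces the affine length estimates of the original proof, and strict convexity is automatic.
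\end{abstract}

\section{Introduction}

Our starting point is a question of Petrov \cite{P2} about rational points on convex curves, which to our knowledge is still open.

\begin{problem}\label{motivation}
Can a bounded, strictly convex plane curve $\gamma$ satisfy $\left|\gamma\cap\frac1n\Z^2\right|\to\infty$ as $n\to\infty$?
\end{problem}

Two upper bounds indicate how little room there is. For every such curve, Petrov proved in \cite{P1} and \cite{P2}, respectively, that
\[
\left|\gamma\cap\tfrac1n\Z^2\right|=o(n^{2/3}),
\qquad
\liminf_{n\to\infty}\frac{\left|\gamma\cap\frac1n\Z^2\right|}{\log n}<\infty .
\]

Gravin, Petrov, Robins and Shiryaev \cite{GPRS} showed that the answer is positive in a random model. To state their result, let $q_1<q_2<\dots$ be the prime powers. Let $M_{q_1},M_{q_2},\dots$ be independent Poisson processes in the plane, where $M_q$ has intensity $w_q=q^2(1-p^{-2})$ if $q$ is a power of the prime $p$.

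\begin{theorem}[\cite{GPRS}]\label{tm:main}
Almost surely there is a bounded, strictly convex curve $\gamma$ for which
\[
|\gamma\cap M_{q_n}|\to+\infty\qquad\text{as } n\to\infty .
\]
\end{theorem}

The proof in \cite{GPRS} builds two convex polygonal chains, one inscribed in the other, and follows their generalized affine length. It uses a quantitative inequality for cube roots of areas of triangles, an infinite product, and a power mean estimate over the triangles between the chains. Three further lemmas then show that the limit curve contains no line segment.

Here we prove Theorem \ref{tm:main} without these ingredients. We work with graphs $y=x^2+g(x)$, and we catch each new Poisson point by adding a rescaled copy of one fixed bump to $g$. Bumps are placed only where $|g''|$ is still small, so the graph stays uniformly convex. Their second derivatives are orthogonal in $L^2$, so such places never run out.

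We keep the overall plan of \cite{GPRS}: take one point from each process in turn, look for it in a thin strip along parabolic arcs, apply the Borel--Cantelli lemma, and repeat on infinitely many disjoint arcs. The observation that a step has a cost quadratic in the thickness of the strip also comes from there; our identity \eqref{energy} takes the place of \cite[Lemma 1(ii)]{GPRS}. Passing a smooth graph through random points by local modifications is a familiar idea for a single sample, see Arias-Castro, Donoho, Huo and Tovey \cite{ADHT}. Orthogonal increments that are stopped at a threshold are a classical device, as in the proof of Kolmogorov's maximal inequality.

\section{Preliminaries}\label{preliminaries}

We use two properties of a planar Poisson process of intensity $\lambda$. Almost surely it has finitely many points in every bounded set, and it misses a given Borel set $S$ with probability $\exp(-\lambda\area(S))$.

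The only arithmetic input is Chebyshev's bound $O(x/\log x)$ for the number of primes up to $x$. There are at most $\sqrt x\log_2x$ higher prime powers up to $x$, so the same bound holds for all prime powers. Taking $x=q_n>n$ gives $n=O(q_n/\log n)$. Hence, for an absolute constant $c>0$,
\begin{equation}\label{intensity}
w_{q_n}\ge \tfrac12q_n^2\ge c\,n^2\log^2n .
\end{equation}

Let us also recall why Theorem \ref{tm:main} is the random version of Problem \ref{motivation}. The full model of \cite{GPRS} has independent Poisson processes $M_d$, $d\ge1$, of intensities $d^2\prod_{p\mid d}(1-p^{-2})$. The lattice $\frac1n\Z^2$ is imitated by $\Lambda_n=\bigcup_{d\mid n}M_d$, which has intensity $n^2$. The largest prime power dividing $n$ tends to infinity with $n$, so the curve of Theorem \ref{tm:main} satisfies $|\gamma\cap\Lambda_n|\to\infty$ along all integers $n$.

\section{Results about quadratic bumps}

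Our bump is the continuously differentiable function
\[
\varphi(x)=
\begin{cases}
1-x^2/2 & \text{if } |x|\le1,\\
(2-|x|)^2/2 & \text{if } 1\le|x|\le2,\\
0 & \text{if } |x|\ge2.
\end{cases}
\]
It satisfies $0\le\varphi\le\varphi(0)=1$. Its second derivative is $-1$ for $|x|<1$ and $+1$ for $1<|x|<2$, so
\begin{equation}\label{bump}
\int\varphi''=0,\qquad \int(\varphi'')^2=4 .
\end{equation}

\begin{defn}
Fix $a>0$. A \emph{spline} is a pair $(g,K)$, where
\begin{itemize}
\item $K\subset[a,2a]$ is a finite set of \emph{knots}, containing $a$ and $2a$;
\item $g\colon\R\to\R$ is continuously differentiable and vanishes outside $(a,2a)$;
\item between any two consecutive knots, $g''$ is a constant of absolute value at most $2a$.
\end{itemize}
Its \emph{energy} is $E(g)=\int(g'')^2$. For $r>0$, a point $u\in(a,2a)$ is \emph{$r$-admissible} if the interval $[u-2r,u+2r]$ contains no knot and $|g''(u)|\le a$.
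\end{defn}

The next lemma counts the admissible points and shows that a bump may be added at any of them.

\begin{lemma}\label{lm:bump}
Let $(g,K)$ be a spline and let $r>0$.

(i) The set of $r$-admissible points has measure at least $a-4r|K|-E(g)/a^2$.

(ii) Let $u$ be $r$-admissible and let $|t|\le a$. Put
\[
\tilde g(x)=g(x)+tr^2\varphi\Big(\frac{x-u}{r}\Big),\qquad
\tilde K=K\cup\{u,\ u\pm r,\ u\pm2r\}.
\]
Then $(\tilde g,\tilde K)$ is a spline, $\tilde g=g$ on $K$, $\tilde g(u)=g(u)+tr^2$, and
\begin{equation}\label{energy}
E(\tilde g)=E(g)+4rt^2 .
\end{equation}
\end{lemma}

\begin{proof}
(i) Each knot excludes an interval of length $4r$. By Markov's inequality, the set where $|g''|>a$ has measure at most $E(g)/a^2$.

(ii) The function $b=\tilde g-g$ is supported on $J=[u-2r,u+2r]$, and $b(u)=tr^2$. As $J$ contains no point of $K$, we see that $J\subset(a,2a)$, that $b=0$ on $K$, and that $g''$ equals the constant $g''(u)$ on $J$. The function $b''(x)=t\varphi''((x-u)/r)$ is constant between the new knots, and $|\tilde g''|\le|g''(u)|+|t|\le2a$ on $J\setminus\tilde K$. So $(\tilde g,\tilde K)$ is a spline. Finally, by \eqref{bump},
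\[
E(\tilde g)-E(g)=2g''(u)\int b''+\int(b'')^2=0+4rt^2. \qedhere
\]
\end{proof}

\section{A construction of some piecewise parabolic curves}

We keep $a>0$ fixed and construct a sequence of random splines $(g_n,K_n)$. At step $n$ we try to move the graph of $x^2+g_n(x)$ onto a point of $M_{q_n}$, using a bump with parameters $r=r_n$ and $|t|\le\e_n$, where
\[
r_n=\frac{a}{40n},\qquad \e_n=(\log n)^{-2/3}.
\]
Since $\sum 1/(n\log^{4/3}n)$ converges, we can fix $N\ge2$, depending only on $a$, such that
\begin{equation}\label{start}
\e_N\le a,\qquad \sum_{n\ge N}\frac{\e_n^2}{n}\le a^2 .
\end{equation}

Begin with $g_N=0$ and $K_N=\{a,2a\}$. Given $(g_n,K_n)$, let $U_n$ be its set of $r_n$-admissible points, and consider the strip
\[
S_n=\big\{\big(u,\ u^2+g_n(u)+tr_n^2\big):\ u\in U_n,\ |t|\le\e_n\big\}.
\]
We say that step $n$ \emph{succeeds} if $M_{q_n}$ meets $S_n$. In that case we take the lexicographically first point of $M_{q_n}\cap S_n$, and apply Lemma \ref{lm:bump}(ii) with its parameters $u,t$ and with $r=r_n$ to obtain $(g_{n+1},K_{n+1})$. Otherwise we put $(g_{n+1},K_{n+1})=(g_n,K_n)$.

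\begin{lemma}\label{lm:main}
For each $a>0$, almost surely there is a function $g\colon\R\to\R$, vanishing outside $(a,2a)$, such that $g(x)+ax^2$ is convex and the graph of $x^2+g(x)$ over $(a,2a)$ meets $M_{q_n}$ for all sufficiently large $n$.
\end{lemma}

\begin{proof}
Whatever happens before step $n$, we have $|K_n|\le2+5(n-N)\le5n$. Also, by \eqref{energy} and \eqref{start},
\[
E(g_n)\le\sum_{j\ge N}4r_j\e_j^2\le\frac{a^3}{10}.
\]
By Lemma \ref{lm:bump}(i), the measure of $U_n$ is therefore at least $a-\frac a2-\frac a{10}=\frac{2a}5$, and
\[
\area(S_n)\ge\frac{2a}5\cdot2\e_nr_n^2=\frac{a^3\e_n}{2000\,n^2}.
\]
The strip $S_n$ is determined, in a measurable way, by the finitely many points chosen earlier, so it is independent of $M_{q_n}$. Conditioning on the earlier processes and using \eqref{intensity}, we find that step $n$ fails with probability at most
\[
\exp\Big(-\frac{ca^3}{2000}\log^{4/3}n\Big),
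\]
which is less than $n^{-2}$ for large $n$. By the Borel--Cantelli lemma, almost surely only finitely many steps fail.

Since $|g_{n+1}-g_n|\le ar_n^2$ and $\sum r_n^2<\infty$, the functions $g_n$ converge to a function $g$, which vanishes outside $(a,2a)$. Each $g_n(x)+ax^2$ is convex, because its derivative is continuous and piecewise linear with slopes $g_n''+2a\ge0$. Hence $g(x)+ax^2$ is convex. If step $n$ succeeds, then the chosen point of $M_{q_n}$ is $(u,u^2+g_{n+1}(u))$, and $u$ becomes a knot. Values at knots never change afterwards, so $g(u)=g_{n+1}(u)$, and this point lies on the graph of $x^2+g(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
Almost surely the conclusion of Lemma \ref{lm:main} holds simultaneously for all the values $a_i=3^{-i}$, $i\ge1$. Call the resulting functions $g^{(i)}$. The intervals $(a_i,2a_i)\subset(0,1)$ are pairwise disjoint and $\sum a_i=\frac12$, so we may define
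\[
f(x)=x^2+\sum_{i\ge1}g^{(i)}(x)=\frac{x^2}{2}+\sum_{i\ge1}\big(g^{(i)}(x)+a_ix^2\big).
\]
The second expression shows that $f$ is strictly convex on $\R$, and in particular continuous. Thus its graph $\gamma$ over $[-1,1]$ is a bounded, strictly convex curve. The first expression shows that $f(x)=x^2+g^{(i)}(x)$ on $(a_i,2a_i)$, so the part of $\gamma$ over this interval meets $M_{q_n}$ for all $n$ larger than some $N_i$. For every $m$ we conclude that $|\gamma\cap M_{q_n}|\ge m$ as soon as $n>\max(N_1,\dots,N_m)$.
\end{proof}

\begin{rem}
Since $f(\pm1)=1$, adding the arc $y=2-x^2$, $|x|\le1$, makes $\gamma$ a closed strictly convex curve.
\end{rem}

\section{Questions}

How far can the intensities be lowered? Consider independent Poisson processes $\Pi_n$, $n\ge2$, of intensities $n^2\log^\beta n$. If $\beta>3/2$, the proof above works with $\e_n=(\log n)^{-s}$ for any $s$ with $\frac12<s<\beta-1$, and gives a curve with $|\gamma\cap\Pi_n|\to\infty$.

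On the other hand, no such curve exists if the intensity of each $\Pi_n$ is at most $n^2$. Indeed, Valtr \cite{Va} proved that $m$ independent uniform points of a square are in convex position with probability $\big(\binom{2m-2}{m-1}/m!\big)^2\le16^m/(m!)^2$. So in a square of area $A$, the expected number of $m$-point subsets of $\bigcup_{k\le n}\Pi_k$ in convex position is at most $(16An^3)^m/(m!)^3$. This is at most $2^{-n}$ if $m=Cn$ for a large integer $C=C(A)$. By the Borel--Cantelli lemma, almost surely every bounded, strictly convex curve satisfies $\sum_{k\le n}|\gamma\cap\Pi_k|=O(n)$. In particular, the limit along all integers in Section \ref{preliminaries} must be stated for the unions $\Lambda_n$: it fails for the individual processes $M_d$.

We do not know for which $\beta\in(0,3/2]$ there is, almost surely, a bounded, strictly convex curve $\gamma$ with $|\gamma\cap\Pi_n|\to\infty$.

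\end{document}
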